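\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Critical scattering length of a continuously pumped atom laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability threshold of a multimode atom laser, previously known from simulations, is obtained in closed form for weak dissipation in the Thomas-Fermi limit. A one-dimensional laser pumped over a width $L$ is shown to be stable when its chemical potential exceeds $0.0647M\omega^2L^2$, and unstable below this value. Well above the lasing threshold this corresponds to a critical scattering length proportional to $L^{5/2}R^{-1/2}$, where $R$ is the pumping rate. The first mode to grow is an excitation with energy $0.932$ times the chemical potential, which turns around at the edge of the pump. The proof covers all modes of the trap.
\end{abstract}

\maketitle

\textit{Introduction.}--A laser has a narrow line only if one mode wins the competition for gain. For matter waves, where pumping \cite{pumped} and continuous condensation \cite{continuous} have both been demonstrated, the outcome depends on collisions. Haine, Hope, Robins and Savage found in simulations that a uniformly pumped atom laser settles to a steady state only above a critical scattering length \cite{HHRS}. Collisions also dephase the lasing mode \cite{dephasing}, so one would like to operate close to that value. In this letter we calculate it. Well above the lasing threshold the result is
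\begin{equation}
a_c=0.0283\,\frac{M\omega^2}{\hbar\omega_\perp}\left(\frac{\gamma_2L^5}{R}\right)^{1/2},
\label{ac}
\end{equation}
where $M$ is the atomic mass, $\omega$ and $\omega_\perp$ are the axial and transverse trap frequencies, $\gamma_2$ is the two-body loss coefficient, and $R$ atoms per unit time are supplied over a width $L$.

Later simulations showed that a narrower pump lowers the critical scattering length \cite{HH,JHH}, and that feedback usually leaves the stability class unchanged \cite{JHH}. A nearly identical equation describes polariton condensates. Keeling and Berloff treated gain and loss as perturbations of the hydrodynamic modes in two dimensions. They traced the instability to unsaturated gain outside the cloud, and observed that it appears once the pump is wider than the Thomas-Fermi radius \cite{KB}. Stability boundaries in the pump width have since been computed numerically in one \cite{Cuevas} and two \cite{Sierra} dimensions. Analytic work includes a two-mode stability criterion \cite{Eastham} and the existence of weakly pumped steady states \cite{HIM}. To our knowledge, none of these studies gives a formula for the threshold that accounts for every mode.

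In one dimension the threshold cannot be found from the hydrodynamic modes, because none of them grows. We therefore follow the gain and loss through the whole spectrum. The approximate mode shapes are familiar at low energy \cite{hydro} and in the WKB regime \cite{CGS}, and the boundary layer of the cloud has also been studied \cite{edge}. A stability proof must in addition exclude any mode that accumulates in this layer, since such a mode would be amplified. We do so with a monotonicity identity. The threshold then follows from elementary integrals.

\bigskip
\textit{Atom laser model.}--We use the one-dimensional model of Ref.~\cite{HHRS}, with the output beam omitted as in the stability diagram of that work. The reservoir is confined to $|x|<L/2$, and we take its diffusion to be fast enough that its density $\rho$ is uniform. With $\chi$ the indicator function of this interval,
\begin{align}
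i\hbar\,\partial_t\psi&=\Big[-\frac{\hbar^2}{2M}\partial_x^2+\frac12M\omega^2x^2+U|\psi|^2+i\hbar\big(g\chi-\gamma_1-\gamma_2|\psi|^2\big)\Big]\psi,\nonumber\\
L\,\partial_t\rho&=R-\gamma_pL\rho-\kappa\rho\int\chi|\psi|^2dx .
\label{model}
\end{align}
Here $g=\kappa\rho/2$ is the gain, $U=2\hbar\omega_\perp a$ for scattering length $a$, and $\gamma_1$ and $\gamma_p$ are the one-body loss rates of the condensate and the reservoir.

By weak dissipation we mean that $\gamma_1$, $\gamma_2$ and $R$ are multiplied by a common small factor. The reservoir parameters $\kappa$ and $\gamma_p$ are arbitrary, so the reservoir may be strongly depleted. By the implicit function theorem, the Gross-Pitaevskii ground state with chemical potential $\mu$ and density $n(x)$ continues to a steady state of Eqs.~(\ref{model}). To leading order its gain and pumping rate satisfy
\begin{equation}
gN_\chi=\gamma_1N+\gamma_2\int n^2dx,\qquad R=2g\,(\gamma_pL/\kappa+N_\chi),
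\label{balance}
\end{equation}
where $N=\int n\,dx$ and $N_\chi=\int\chi n\,dx$.

We define the Thomas-Fermi radius $X$ by $\mu=M\omega^2X^2/2$, and set
\[
n_0=\mu/U,\qquad \ell=L/2X,\qquad h=\hbar\omega/2\mu .
\]
The Thomas-Fermi limit is $h\to0$. In this limit the first of Eqs.~(\ref{balance}) becomes
\begin{equation}
g\,p=\gamma_1+\tfrac45\gamma_2n_0,
\label{gain}
\end{equation}
where the pumped fraction $p=N_\chi/N$ is $(3\ell-\ell^3)/2$ for $\ell<1$ and $1$ for $\ell\ge1$.

\bigskip
\textit{Stability of the atom laser model.}--Let $\epsilon_c$ be the unique positive root of
\begin{equation}
\frac{1}{\sqrt2}\arccos\frac{\epsilon-1}{\sqrt{1+\epsilon^2}}+5\sqrt\epsilon
=\frac{5\epsilon}{\sqrt2}\,\mathrm{artanh}\frac{\sqrt{2\epsilon}}{1+\epsilon}+4\arctan\sqrt\epsilon ,
\label{root}
\end{equation}
and let $\ell_c=\sqrt{1+\epsilon_c}$. To the figures shown, $\epsilon_c=0.932$ and $\ell_c=1.390$.

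\medskip
\textbf{Theorem.} \textit{Fix $\ell\neq\ell_c$ and the ratio $\gamma_1/\gamma_2n_0>0$. If $\ell<1$, suppose that this ratio is at most $1/5$. For all sufficiently small $h$, and then for all sufficiently weak dissipation, the following hold.}

\textit{(a) If $\ell<\ell_c$, every mode of the steady state decays, apart from the neutral global phase.}

\textit{(b) If $\ell>\ell_c$, the steady state is linearly unstable. For each $\epsilon$ with $\epsilon_c<\epsilon<\ell^2-1$, the modes with energy near $\epsilon\mu$ grow.}

\medskip
We first find the growth rates for arbitrary $h$. Lengths are now measured in units of $X$ and energies in units of $2\mu$. The scaled density is $m=f^2=n/2n_0$, with $f>0$, and we write
\[
A=-\tfrac{h^2}{2}\partial_x^2+V_A,\qquad B=-\tfrac{h^2}{2}\partial_x^2+V_B,\qquad V_A=\tfrac12(x^2-1)+m,\qquad V_B=V_A+2m .
\]
The ground state obeys $Af=0$, so $A\ge0$ and $B>0$. The Bogoliubov modes are the real solutions of
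\begin{equation}
Av=Eu,\qquad Bu=Ev,\qquad \int uv\,dx=1,\qquad E>0 .
\label{bog}
\end{equation}
The dynamics conserves parity, and the levels of each parity are simple (Appendix B). We write $\langle\phi\rangle=\int\phi\,uv\,dx$.

To first order in the dissipation, the steady state differs from the ground state by a purely imaginary term. Linearising Eqs.~(\ref{model}), the real and imaginary parts of a perturbation acquire the additional rates
\[
G-3\gamma_2n+Y\qquad\text{and}\qquad G-\gamma_2n-Y,
\]
respectively. Here $G=g\chi-\gamma_1$, and $Y(x)$ comes from the imaginary correction. The real part is also driven by $\chi f\,\delta g$. For a mode of angular frequency $\Omega$, the reservoir equation gives
\[
\delta g=-\frac{2g\,\Gamma}{\Gamma+\gamma_p-i\Omega}\,\frac{\int\chi fu}{\int\chi m},\qquad \Gamma=\kappa N_\chi/L .
\]
The right and left eigenvectors of the undamped problem are $(u,-iv)$ and $(v,iu)$. The two rates are therefore averaged with equal weights, and $Y$ cancels. The first-order growth rate is
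\begin{equation}
\sigma=\langle g\chi-\gamma_1-2\gamma_2n\rangle-g\,b\,\frac{\int\chi fu\int\chi fv}{\int\chi m},
\qquad b=\mathrm{Re}\,\frac{\Gamma}{\Gamma+\gamma_p-i\Omega}\in(0,1].
\label{sigma}
\end{equation}
The factor of two in the loss is the usual cross-saturation \cite{KB,Eastham}.

At fixed $h$ the high modes approach harmonic oscillator states. Their spacing tends to $\hbar\omega$, and $\sigma\to-\gamma_1$. The dissipative terms are bounded operators, so the second-order corrections are bounded uniformly in the mode index. The signs of the rates (\ref{sigma}) therefore decide stability at sufficiently weak dissipation.

Three modes can be dealt with at once. The reservoir mode decays at the rate $\Gamma+\gamma_p$. The dipole mode has $E=h$, $u\propto-f'$ and $v\propto xf$. Integrating Eq.~(\ref{sigma}) by parts and using Eq.~(\ref{balance}) gives, in physical units,
\[
\sigma_{\rm dipole}=-gL\,n(L/2)/N<0 .
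\]
The atom number mode, which is the partner of the phase mode, has the rate
\[
2\int(G-2\gamma_2n)\,\frac{\partial n}{\partial N}\,dx
\]
plus a negative reservoir term. As $h\to0$, $\partial n/\partial N$ becomes uniform across the cloud (Appendix A). The displayed rate then tends to $2[g\min(\ell,1)-\gamma_1-\frac43\gamma_2n_0]$. This is negative by Eq.~(\ref{gain}), since $\min(\ell,1)\le p$.

\bigskip
\textit{Analysis of the Thomas-Fermi limit.}--In the limit, $m=\max(1-x^2,0)/2$. A quasiparticle of energy $\epsilon\mu$ has $E=\epsilon/2$ and turns around at $x_t=\sqrt{1+\epsilon}$. Its momentum $k$ and inverse group velocity $\tau$ are given by
\begin{equation}
k^2=\begin{cases}2(S-m),&|x|<1,\\ 1+\epsilon-x^2,&1<|x|<x_t,\end{cases}\qquad
\tau=\frac{E}{Sk},\qquad S=\sqrt{m^2+E^2}.
\label{tau}
\end{equation}
At $\epsilon=0$ we read $\tau=m^{-1/2}$. Let $T=\int_0^{x_t}\tau\,dx$ be the quarter period. The following classification is proved in Appendix B.

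\medskip
\textbf{Proposition.} \textit{Let $h\to0$, and for each $h$ choose any solution of Eq.~(\ref{bog}) other than the dipole mode. Along a subsequence, one of three cases occurs.}

\textit{(i) $E/h$ is bounded, and $uv\to(j+\frac12)P_j^2$ on $(-1,1)$ for a Legendre polynomial $P_j$ with $j\ge2$. Also $\int\chi fu\int\chi fv\to(j+\frac12)\int_{-1}^1\chi P_j\int_{-1}^1\chi mP_j$.}

\textit{(ii) $E/h\to\infty$ and $2E\to\epsilon\in[0,\infty)$. Then $uv\to\tau/2T$ on $(-x_t,x_t)$.}

\textit{(iii) $E\to\infty$, and the weight of the mode in any bounded interval tends to zero.}

\textit{The averages $\langle\chi\rangle$ and $\langle m\rangle$ converge accordingly. In cases (ii) and (iii) the reservoir term of Eq.~(\ref{sigma}) tends to zero. Every $\epsilon>0$ occurs in case (ii).}

\medskip
If part (a) of the theorem failed, there would be a sequence of modes with $\sigma\ge0$ as $h\to0$. It is therefore enough to show that each limiting rate is strictly negative. In case (iii) the limit is $-\gamma_1$.

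In case (i), the Legendre recurrence gives $2\langle x^2\rangle=1+1/[(2j-1)(2j+3)]$. For $\ell\ge1$ the reservoir term vanishes, because $\int_{-1}^1P_j=0$. Hence
\begin{equation}
\sigma_j=-\gamma_2n_0\left[\frac15-\frac{1}{(2j-1)(2j+3)}\right]<0\qquad(j\ge2).
\label{hydrorate}
\end{equation}
These modes are damped however wide the pump is.

In case (ii), define $T_\chi=\int_0^{x_t}\chi\tau\,dx$, $T_1=\int_0^1\tau\,dx$ and $Q=\int_0^1m\tau\,dx$. Then
\begin{equation}
\sigma(\epsilon)=\frac{gT_\chi-4\gamma_2n_0Q}{T}-\gamma_1 .
\label{orbitrate}
\end{equation}
Inside the cloud, the substitution $y=k^2$ gives
\[
m=\frac{\epsilon^2-y^2}{4y},\qquad \tau\,dx=\frac{\epsilon\,dy}{y\sqrt{2(y^2+2y-\epsilon^2)}},\qquad \sqrt{1+\epsilon^2}-1<y<\epsilon .
\]
With $\Lambda=\mathrm{artanh}[\sqrt{2\epsilon}/(1+\epsilon)]$, the integrals are
\begin{equation}
T_1=\frac1{\sqrt2}\arccos\frac{\epsilon-1}{\sqrt{1+\epsilon^2}},\qquad
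T=T_1+\arctan\sqrt\epsilon,\qquad
4Q=T_1+\sqrt\epsilon-\frac{\epsilon\Lambda}{\sqrt2}.
\label{integrals}
\end{equation}
These expressions imply
\begin{equation}
D\equiv5Q-T_1=\frac14\int_0^{1/\sqrt\epsilon}(1+5\epsilon t^2)\,\frac{1+t^2}{1+t^4}\,dt>0 .
\label{D}
\end{equation}
For $\epsilon\ge1$ the fraction in the integrand is at least one, so $D\ge2/(3\sqrt\epsilon)$.

\bigskip
\textit{Stability of a pumped condensate.}--Suppose first that the pump covers the cloud, so that $\ell\ge1$. Equations (\ref{gain}) and (\ref{orbitrate}) give
\begin{equation}
\sigma(\epsilon)=-\gamma_1\Big(1-\frac{T_\chi}{T}\Big)-\frac{4\gamma_2n_0}{5T}\,(5Q-T_\chi).
\label{wide}
\end{equation}
An orbit with $\epsilon\le\ell^2-1$ stays inside the pump and has $T_\chi=T$. It grows precisely when $F(\epsilon)=5Q-T$ is negative. Differentiating Eq.~(\ref{integrals}) and using $\Lambda>\sqrt{2\epsilon}/(1+\epsilon)$,
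\begin{equation}
F'=\frac{\sqrt\epsilon\,(5\epsilon^2-1)}{4(1+\epsilon)(1+\epsilon^2)}-\frac{5\Lambda}{4\sqrt2}
<-\frac{3\sqrt\epsilon}{2(1+\epsilon)(1+\epsilon^2)}<0 .
\label{Fprime}
\end{equation}
Since $F(0.93)>0>F(0.94)$, $F$ has exactly one zero, and $F=0$ is Eq.~(\ref{root}). If $\ell>\ell_c$, the orbits with $\epsilon_c<\epsilon<\ell^2-1$ lie inside the pump and have $F<0$. This proves part (b).

Now let $1\le\ell<\ell_c$. For $\epsilon<\epsilon_c$ we have $5Q-T_\chi\ge F>0$. For $\epsilon\ge\epsilon_c$ the time $T_\chi$ increases strictly with $\ell$, so it suffices to show that $5Q\ge T_\chi$ at $\ell=\ell_c$. There are two ranges of energy.

For $\epsilon_c\le\epsilon\le1$,
\[
5Q-T_\chi=F+\arctan\frac{\sqrt{\epsilon-\epsilon_c}}{\ell_c}\ \ge\ -0.78\,(\epsilon-\epsilon_c)+0.7\sqrt{\epsilon-\epsilon_c}\ \ge\ 0 .
\]
Here we used $\epsilon-\epsilon_c<0.07$, and $F'>-0.78$, which follows from Eq.~(\ref{Fprime}) and $\Lambda\le\mathrm{artanh}(1/\sqrt2)$.

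For $\epsilon\ge1$,
\[
\sqrt\epsilon\,(T_\chi-T_1)=\int_1^{\ell_c}\frac{dx}{\sqrt{1-(x^2-1)/\epsilon}}\le\arcsin\frac{\ell_c}{\sqrt2}-\frac\pi4<\frac23\le\sqrt\epsilon\,D .
\]
So all orbits are damped. Together with Eq.~(\ref{hydrorate}), this proves part (a) for $\ell\ge1$.

It remains to consider a pump narrower than the cloud, $\ell<1$. Inside the cloud $(\tau/m)^2=(1/m+1/S)/(2Sm)$, which increases with $|x|$. An orbit is therefore less concentrated in the pump than the condensate is, and $T_\chi\le pT_1$. Equations (\ref{gain}), (\ref{orbitrate}) and (\ref{D}) then give $\sigma(\epsilon)\le-4\gamma_2n_0D/5T<0$.

For the Legendre modes the reservoir term must be included. Let $I=\int\chi P_j$, $J=\int\chi mP_j$, and let $\bar m$ be the mean of $m$ over the pump. By the Cauchy-Schwarz inequality,
\[
-IJ\le\frac{(J-\bar mI)^2}{4\bar m}\le\frac{1}{4\bar m}\int\chi(m-\bar m)^2\int\chi P_j^2 .
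\]
The variance of $m$ over the pump is at most $\ell^4\bar m^2/5$. The reservoir thus adds at most $g\langle\chi\rangle\ell^4/20$ to $\sigma$. Bernstein's inequality, $(j+\frac12)P_j^2<2/(\pi\sqrt{1-x^2})$ \cite{DLMF}, gives
\[
\Big(1+\frac{\ell^4}{20}\Big)\langle\chi\rangle\le\Big(1+\frac{\ell^4}{20}\Big)\min\Big\{\frac4\pi\arcsin\ell,\,1\Big\}\le1.15\,p .
\]
To check the last step, note that on each of $[0,1/\sqrt2]$ and $[1/\sqrt2,1]$ the middle expression is convex and $p$ is concave, so only the end points need be tested. Finally $2\langle n\rangle\ge20n_0/21$ for $j\ge2$. Hence
\[
\sigma_j\le1.15\,(\gamma_1+\tfrac45\gamma_2n_0)-\gamma_1-\tfrac{20}{21}\gamma_2n_0<0
\]
when $\gamma_1\le\gamma_2n_0/5$. This completes the proof of the theorem.

We now return to physical units. The threshold is $X_c=L/2\ell_c=0.3597L$, or $\mu_c=0.0647M\omega^2L^2$. It does not depend on the loss rates or on the reservoir. In the Thomas-Fermi limit, the pumping rate in Eq.~(\ref{balance}) increases with both $X$ and $n_0=M\omega^2X^2/2U$. At fixed $R$ and $L$, therefore, $X$ increases with $a$, and $\ell<\ell_c$ is equivalent to $a>a_c$, where
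\begin{equation}
a_c=\frac{M\omega^2X_c^2}{4\hbar\omega_\perp n_c}
\label{acfull}
\end{equation}
and $n_c$ is the positive root of
\[
R=2\Big(\gamma_1+\frac45\gamma_2n_c\Big)\Big(\frac{\gamma_pL}{\kappa}+\frac43n_cX_c\Big).
\]
Well above the lasing threshold, $\gamma_1$ and $\gamma_p$ are negligible in this equation. Then $n_c^2=15R/(32\gamma_2X_c)$, and Eq.~(\ref{acfull}) reduces to Eq.~(\ref{ac}).

\bigskip
\textit{Conclusions.}--We have found the critical scattering length of a pumped atom laser, and shown that every mode is damped above it. The formula makes quantitative the numerical finding that stronger and narrower pumping improve stability \cite{HHRS,HH,JHH}. Because $a_c\propto L^{5/2}$, the critical value is set by the size of the pump, and no finite value survives for a pump of unlimited extent. The pump may, however, be $39\%$ wider than the cloud. Requiring it to fit inside the cloud would overestimate $a_c$ by a factor $\ell_c^{5/2}=2.3$.

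The mode that sets the threshold has an index of order $\mu/\hbar\omega$, and the breathing mode remains damped on both sides of the threshold. This accounts for the regime seen in Ref.~\cite{HHRS}, in which the breathing oscillation decays while higher frequencies grow.

Our result concerns linear stability in one dimension, with the limit of weak dissipation taken before the Thomas-Fermi limit. We have not estimated the corrections at finite dissipation or finite $h$. When $\ell>1$ the damping of the dipole mode is exponentially small in $1/h$, so feedback on the position of the cloud \cite{JHH} will still be useful.

\bigskip
\textit{Appendix A: The ground state.}--Put $\lambda=h^{2/3}$ and $z=(1-x^2)/\lambda$. We use Theorem 1 of Gallo and Pelinovsky \cite{GP}, together with the properties established in their Sec.~2.1. For every integer $q$, uniformly in $x$,
\[
\sqrt2\,f=h^{1/3}\Big[\sum_{i=0}^q\lambda^i\Phi_i(z)+O(\lambda^{q+1})\Big].
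\]
Here $\Phi_0$ is the increasing Hastings-McLeod solution of $4\Phi''+z\Phi-\Phi^3=0$, and $\inf(3\Phi_0^2-z)>0$. As $z\to+\infty$, $\Phi_0=z^{1/2}[1+O(z^{-3})]$ and $\Phi_i=O(z^{-5/2-2i})$ for $i\ge1$, with series that can be differentiated. All the $\Phi_i$ decay rapidly as $z\to-\infty$.

Taking $q$ large and using $Af=0$, the remainder can also be differentiated. We draw the following consequences, where $\asymp$ means equality up to bounded factors.

(G1) $m$ differs from its limit by $O(\lambda)$. Its derivative is bounded, and converges where $|z|\gg1$. At any fixed distance outside the cloud, $f$ is exponentially small.

(G2) $V_A$ and $V_A'$ are $O(h^2)$ on compact subsets of $(-1,1)$.

(G3) $V_B\asymp\lambda+|1-x^2|$. For fixed $K$, $m\asymp V_B$ and $-m'\asymp1$ on $\frac12\le x\le1+K\lambda$.

We need one further property. Let $\eta=-m'/m$, which is nonnegative for $x>0$. Differentiating $V_A=h^2f''/2f$ shows that
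\[
\vartheta\equiv\frac m2+\frac{h^2}{4}\eta'=\frac1m\int_x^\infty x'\,m(x')\,dx' .
\]
Define $Z=-\vartheta'=-m'/2-h^2\eta''/4$.

(G4) $Z\ge0$ for $x>0$, and $Z\ge c_K>0$ on $\frac12\le x\le1+K\lambda$.

To prove this, set $t=x^2/2$ and $\xi=-h\,d\ln f/dt\ge0$. The ground state equation becomes
\[
t\xi^2-h\xi/2-ht\xi_t=t-\tfrac12+m .
\]
The Gaussian tail of $f$ gives $\xi\to1$, and hence $\xi_t\to0$, at large $t$. Two differentiations give
\[
\Big(3\xi+\frac{m+2\vartheta}{h}\Big)\xi_t+\Big(2t\xi-\frac{5h}{2}\Big)\xi_{tt}-ht\,\xi_{ttt}=\frac{4m\xi^2}{h^2}.
\]
At a negative minimum of $\xi_t$, including one at $t=0$, the left side would be negative. So $\xi_t\ge0$, and $\ln m$ is concave in $t$. It follows that $\vartheta=\int_0^\infty m(t+s)\,ds/m(t)$ is nonincreasing, and $Z\ge0$.

For large $z$ the expansion gives $Z=x/2+O(z^{-3})+o(1)$. For bounded $z$, $Z$ converges to the corresponding quantity for the log-concave profile $\Phi_0^2$. That quantity could vanish only if $\Phi_0^2$ had an exactly exponential tail, which it does not. This proves (G4).

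Finally, the derivative of $m$ with respect to the scaled chemical potential is $\dot m=2fB^{-1}f>0$. It obeys $\int\dot m^2\le\int\dot m$, because $B\ge2m$. It tends to $1$ inside the cloud, where $B\to2m$, and is exponentially small outside. It therefore converges weakly in $L^2$ to the indicator function of $(-1,1)$, as used for the number mode.

\bigskip
\textit{Appendix B: Proof of the proposition.}--Norms are $L^2$ norms, and $C$ denotes constants independent of $h$. With $\alpha=u/f$ and $\beta=v/f$, Eq.~(\ref{bog}) reads
\begin{equation}
\tfrac{h^2}{2}(m\beta')'=-Em\alpha,\qquad \tfrac{h^2}{2}(m\alpha')'=m(2m\alpha-E\beta).
\label{ab}
\end{equation}
Two modes of equal energy and parity could be combined to give $\beta(0)=\beta'(0)=0$ and $\alpha(0),\alpha'(0)\ge0$. Then $\beta<0<\alpha$ for $x>0$, and $m\alpha'$ would increase forever, contradicting decay. So the levels of each parity are simple.

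From Eq.~(\ref{bog}) we have $\int uBu=\int vAv=E$, $E\|u\|^2=\int uAv$, and $E(\|v\|^2-\|u\|^2)=2\int muv$. The Cauchy-Schwarz inequality then gives
\begin{equation}
\|fu\|^2\le E/2,\qquad \|u\|\le1,\qquad \|v\|^2\le C(1+1/E).
\label{norms}
\end{equation}
By (G3), $e=(h^2u'^2/2+V_Bu^2)/E$ is a probability density. Multiplying $Bu=Ev$ by $\phi u$ gives
\begin{equation}
\int\phi\,uv=\int\phi\,e+O(\lambda\sup|\phi'|).
\label{ue}
\end{equation}

\textit{1. Oscillatory modes.} The vector $w=(u,v)$ obeys
\[
\tfrac{h^2}{2}w''=\mathcal Vw,\qquad \mathcal V=\begin{pmatrix}V_B&-E\\-E&V_A\end{pmatrix}.
\]
The eigenvalues of $\mathcal V$ are $W_\pm=V_A+m\pm S$. Its eigenvectors are rotated by an angle $\theta$ with $\tan2\theta=E/m$. Let $w_\pm$ be the components of $w$ along them, and put $k^2=-2W_-$. In the limit this agrees with Eq.~(\ref{tau}).

Suppose that $E$ has a finite positive limit. Then $\|w\|$, $h\|w'\|$ and $\|xw\|$ are bounded, so no weight escapes to infinity. Let $\zeta$ be a smooth cutoff. Multiply the equation by $\zeta^2w_+$ times the upper eigenvector, and integrate by parts. Since $W_+$ is bounded below by a positive constant and $\theta'$ is bounded, this gives $\|\zeta w_+\|\le Ch\|w\|$.

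Along a subsequence, $w_-^2dx$ tends to a measure $\varpi$. Multiplying the equation by $\zeta w$ shows that $h^2|w'|^2/2$ and $-w\cdot\mathcal Vw$ have the same weak limit $k^2\varpi/2$. In particular, $\varpi$ vanishes where $k^2<0$. Now use the exact identity
\[
\big(\tfrac{h^2}{2}|w'|^2-w\cdot\mathcal Vw\big)'=-w\cdot\mathcal V'w .
\]
Its right side is locally bounded in $L^1$, so $k^2\varpi$ has a locally bounded density. Thus $\varpi$ has no atom at the kinks $x=\pm1$, where $k\ne0$. We may therefore pass to the limit, obtaining
\[
(k^2\varpi)'=\tfrac12(k^2)'\varpi .
\]
Between the turning points this gives $\varpi\propto dx/k$. An atom at a turning point would force a jump in $k^2\varpi$, which vanishes on both sides of it, so there is none. Since $uv=(E/2S)w_-^2+O(|w||w_+|)$, case (ii) follows for $\epsilon>0$.

If $E\to\infty$, the same argument applies in the variable $x/\sqrt E$, with limiting potential that of the bare trap. The limiting measure has no atom at the origin, which gives case (iii).

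If $h\ll E\ll1$, the argument applies to $\sqrt E\,w$ on compact subsets of $(-1,1)$, after dividing the identities by $E^2$. There $\theta'=O(E)$, and by (G2), $W_-$ and $W_-'$ agree with $-E^2/2m$ and its derivative up to $o(E^2)$. The discarded terms are $O(hE+h^2)\|w\|^2=o(E^2)\|w\|^2$. So $uv$ tends locally to a multiple of $m^{-1/2}$. The next step fixes its normalisation.

\textit{2. No accumulation at the edge.} We claim that whenever $E\to0$,
\begin{equation}
\lim_{d\to0}\ \limsup_{h\to0}\Big[\int_{|x|>1-d}e\,dx+\int_{|x|>1}|uv|\,dx\Big]=0 .
\label{noedge}
\end{equation}
By symmetry we consider $x>0$. Define
\[
H=\tfrac{h^2}{2}(\alpha'^2+\beta'^2)-2m\alpha^2+2E\alpha\beta .
\]
Equations (\ref{ab}) give $(m^2H)'=mm'(4E\alpha\beta-6m\alpha^2)$. We eliminate $\beta$ with the second of Eqs.~(\ref{ab}), and put $c=m\alpha=fu$. The result is
\[
-(m^2H)'=-2m'c^2-2h^2\eta c\,(c'+\eta c)' .
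\]
Collecting total derivatives, we obtain the monotonicity identity
\begin{equation}
-\mathcal K'=2h^2\eta\,c'^2+4Zc^2\ge0,\qquad
\mathcal K=m^2H-h^2\big[2\eta cc'+(\eta^2-\eta')c^2\big].
\label{mono}
\end{equation}
The function $\mathcal K$ vanishes at infinity.

Fix $\delta>0$. The integral of $1/(1-x^2)$ diverges at the edge. For small $d$ there is therefore a smooth probability density $\zeta$, supported in $(\frac12,1-d)$, with $m\zeta\le\delta$ for all small $h$. By monotonicity,
\[
\mathcal K(1-d)\le\int\zeta\mathcal K\le C\delta E+o(E).
\]
The second inequality has three ingredients. First, $\int\frac{h^2}{2}m\beta'^2=\int(\frac{h^2}{2}m\alpha'^2+2m^2\alpha^2)=E$. Second, the term $2Em\,uv$ is bounded using Eq.~(\ref{ue}) with $\phi=m\zeta$. Third, the square bracket in Eq.~(\ref{mono}) contributes $O(hE)$.

On $\frac12\le x\le1+K\lambda$, (G3) gives $1/m\le C\eta$, $h^2\eta^2/m\le C$ and $V_B/m\le C$. Since $u'=(c'+\eta c/2)/f$, (G4) then implies $Ee\le-C_K\mathcal K'$. Hence
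\begin{equation}
\int_{1-d}^{1+K\lambda}e\,dx\le C_K\delta+o(1).
\label{inner}
\end{equation}
To control the exterior we pass to a subsequence and distinguish two cases.

Suppose that $E/\lambda$ is bounded. With $s=(x-1)/\lambda$ and $\tilde v=Ev/\lambda$,
\[
-\tfrac12u_{ss}+(V_B/\lambda)u=\tilde v,\qquad -\tfrac12\tilde v_{ss}+(V_A/\lambda)\tilde v=(E/\lambda)^2u .
\]
Both potentials exceed $s$ for $s>0$. Multiply the equations by $u$ and $\tilde v$, times the square of a cutoff that rises on $s_0<s<s_0+1$. For a large fixed $s_0$ the coupling terms are absorbed by the potentials, and
\[
\int_{s_0+1}^\infty\Big(u_s^2+\frac{V_B}{\lambda}u^2+\tilde v^2\Big)ds\le C\int_{s_0}^{s_0+1}(u^2+\tilde v^2)\,ds .
\]
On a bounded interval of $s$ the coefficients are bounded, so the equations bound the norm of $\tilde v$ by that of $u$. Thus $\int_{x>1}(e+|uv|)\,dx$ is at most a constant times the integral in Eq.~(\ref{inner}), with $K=s_0+2$.

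Suppose instead that $\lambda\ll E\ll1$. Put $s=(x-1)/E$, and let $\zeta$ be a cutoff that rises on $-4<s<-3$. Then
\[
E\|\zeta v\|^2=\int\zeta^2v\,Bu\le\Big(E\int\zeta^2v\,B(\zeta^2v)\Big)^{1/2}.
\]
On the support of $\zeta$ we have $m\le CE$, and $h^2/E^2\ll E$. Therefore
\[
\int\zeta^2v\,B(\zeta^2v)=\tfrac{h^2}{2}\int m\,[(\zeta^2\beta)']^2+2\int m\zeta^4v^2\le CE\,(1+\|\zeta v\|^2).
\]
These two bounds, with (G3) and Eq.~(\ref{norms}), show that $\int_{s>-3}(1+|s|)|w|^2dx$ is bounded.

Step 1 now applies in the variable $s$, with small parameter $hE^{-3/2}$, unit energy, and limiting coefficients $m=\max(-s,0)$ and $V_A=\max(s,0)$. It determines the limits of $u^2dx$ and $v^2dx$ up to one common factor. Consequently
\[
\int_{s>-1}|w|^2dx\le C\int_{-2<s<-1}u^2dx+o(1)\le C\delta+o(1),
\]
where the last step uses $V_B\asymp E$ and Eq.~(\ref{inner}). Equation (\ref{ue}), with a cutoff in $s$, gives the same bound for $\int_{x>1}e$.

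As $\delta$ was arbitrary, this proves Eq.~(\ref{noedge}). By Eq.~(\ref{ue}), the local limit of $uv$ inside the cloud then has unit weight, and it determines $\langle m\rangle$ and $\langle\chi\rangle$. This completes case (ii) with $\epsilon=0$.

\textit{3. Hydrodynamic modes.} Let $E/h$ be bounded, with limit $\nu$. Put $\tilde c=fu/\sqrt E$ and $\tilde\beta=\sqrt E\,v/f$, so that $uv=\tilde c\tilde\beta$. Then
\[
-(m\tilde\beta')'=2(E/h)^2\tilde c,\qquad \int m\tilde\beta'^2=2(E/h)^2,\qquad B(\tilde c/f)=f\tilde\beta .
\]
By Eq.~(\ref{norms}) and the second relation, $\tilde\beta$ converges locally uniformly in $(-1,1)$ along a subsequence. The third relation gives $\tilde c\to\tilde\beta/2$ locally in $L^2$, because $V_B\to2m>0$ there. The limit satisfies
\[
-[(1-x^2)\tilde\beta']'=2\nu^2\tilde\beta,\qquad \int(1-x^2)\tilde\beta'^2<\infty ,
\]
and $\int\tilde\beta^2=2$ by Step 2. It is therefore a Legendre polynomial, $\tilde\beta=\pm\sqrt{2j+1}\,P_j$.

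Every mode has $\int fu=0$, and every mode other than the dipole has $\int xfu=0$. These conditions pass to the limit, by Step 2 and the decay of $f$, and they force $j\ge2$. The limits of $\tilde c$ and $m\tilde\beta$ also give the stated limit of the reservoir term. This proves case (i).

\textit{4. The reservoir term and the range of energies.} Let $E/h\to\infty$. For a smooth $\phi$ with compact support away from $\pm1$,
\[
E\int\phi fu=\int vA(\phi f)=O(h^2\|v\|).
\]
With Eq.~(\ref{norms}), this shows that $fu/\min(E,1)^{1/2}$ is bounded and tends weakly to zero in $L^2$. Since $\min(E,1)^{1/2}\int\chi fv$ is bounded, the reservoir term vanishes.

Finally, $E$ is a Bogoliubov energy exactly when the self-adjoint operator $-\frac{h^2}{2}\partial_x^2+\mathcal V$ has a zero eigenvalue. By Weyl's law, its number of negative eigenvalues is $(\pi h)^{-1}[\int k\,dx+o(1)]$, where the integral runs between the turning points. This integral increases strictly with $E$. For small $h$, an eigenvalue therefore crosses zero in any fixed interval of positive energies. So every $\epsilon>0$ occurs in case (ii), and the proposition is proved.

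\end{document}
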